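# Completeness from Soundness in an Assertion-Based Logic for Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellora, due to Barthe, Espitau, Gaboardi, Grégoire, Hsu and Strub, is a program logic whose assertions are predicates on sub-distributions. Its main theorem is soundness and relative completeness. Completeness for such logics is usually proved by deriving the exact output of each program, which repeats semantic work already done for soundness.

We give a proof without this repetition. By the shape of the rules alone, a pre-condition with at most one model has *some* derivable post-condition with at most one model. Soundness then identifies that model. We also show that the printed theorem needs correcting: two auxiliary rules are unsound, and no sound rule for single adversary calls makes the logic complete. We repair both rules and prove soundness for the whole language. We prove completeness with the original rules for adversary-free programs, and for all programs under each interpretation of the adversaries.

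## 1 Introduction

Probabilistic programs can be verified by transforming real-valued functions of the state, or by tracking predicates on the whole distribution. Ellora [2] takes the second route. Its abstract version allows any set of sub-distributions as an assertion, and its main result [2, §4] says that the derivable judgments are exactly the valid ones. Three things complicate the original argument.

- **Repeated semantic reasoning.** Soundness compares each rule with the semantics. Completeness compares them again, to show that the rules reach the exact output of each construct.
- **Many loop rules.** There are four, with different termination and closure conditions, supported by several lemmas on limits.
- **Unknown code.** The soundness proof treats an adversary as a finite sequence of blocks and potential oracle calls. The completeness proof has no case for calls.

This suggests two questions.

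1. Can the semantic reasoning be done only once?
2. How much of the theorem holds for arbitrary adversaries?

**Completeness.** Call an assertion *sharp* if it has at most one element. The syntax-directed rules build post-conditions using images, sums and limits, all of which preserve sharpness. So every sharp pre-condition has a derivable sharp post-condition. By soundness this post-condition contains the true output, and it has room for nothing else. The induction never computes the denotation of a compound statement. It does not even check that the sums and limits exist.

**Soundness.** One elementary lemma about the semantics supports all the rules. The four loop rules are read off the same pair of sequences.

**Scope.** The theorem is false as printed, so we cannot prove it verbatim. We make three changes, each motivated by a counterexample in §5.

- In [While-D], we require downward closure of the assertions $\eta_n$, rather than of $\eta_\infty$. Every printed instance with a single invariant is retained.
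- In [Adv], we use a single invariant. It must survive an oracle call made on any *part* of the distribution.
- For completeness with adversaries, the derivation may depend on their interpretation.

The other fourteen rules are unchanged, and completeness uses only ten of those.

## 2 Mathematical Preliminaries

A *sub-distribution* on a set $A$ is a map $\mu:A\to[0,1]$ whose *weight* $|\mu|=\sum_a\mu(a)$ is at most $1$. We write $\mathbf 0$ for the zero map and $\delta_a$ for the unit mass at $a$. The *restriction* $\mu_{|E}$ agrees with $\mu$ on $E$ and vanishes elsewhere.

Order, sums and limits are pointwise. By monotone convergence, an increasing sequence of sub-distributions $\nu_n$ converges to a sub-distribution $\nu$, and $|\nu_n|\to|\nu|$. We then write $\nu_n\uparrow\nu$.

## 3 Programs and Assertions

**Programs.** The language is that of [2]:

$$
\begin{aligned}
s::={}&\mathbf{skip}\mid\mathbf{abort}\mid x\leftarrow e\mid x\xleftarrow{\$}g\mid s;s\\
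&\mid\mathbf{if}\ e\ \mathbf{then}\ s\ \mathbf{else}\ s\mid\mathbf{while}\ e\ \mathbf{do}\ s\mid x\leftarrow f(e).
\end{aligned}
$$

A missing **else** branch is **skip**. The *unfolding* of a call $x\leftarrow f(e)$ is
$$f_{\rm arg}\leftarrow e;\ f_{\rm body};\ x\leftarrow f_{\rm res}.$$
There is no recursion, so in inductions a call counts as larger than its unfolding.

A procedure is either *internal*, with known code, or an *adversary*. An adversary $a$ accesses only its local variables $X_a$, which include $a_{\rm arg}$. It calls only the internal procedures in a set $a_{\rm ocl}$ of *oracles*. An *interpretation* $I$ supplies a body for each adversary. A statement is *adversary-free* if it calls no adversary, even indirectly.

**Semantics.** Fix $I$. A statement acts on sub-distributions over states by $[\![s]\!]\mu=\sum_m\mu(m)\,[\![s]\!]\delta_m$, where

$$
\begin{aligned}
[\![\mathbf{skip}]\!]\delta_m&=\delta_m,\\
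[\![\mathbf{abort}]\!]\delta_m&=\mathbf 0,\\
[\![x\leftarrow e]\!]\delta_m&=\delta_{m[x:=e(m)]},\\
[\![x\xleftarrow{\$}g]\!]\delta_m&=\textstyle\sum_v g(m)(v)\,\delta_{m[x:=v]},\\
[\![s_1;s_2]\!]\delta_m&=[\![s_2]\!]([\![s_1]\!]\delta_m),\\
[\![\mathbf{if}\ e\ \mathbf{then}\ s_1\ \mathbf{else}\ s_2]\!]\delta_m&=[\![s_1]\!]\delta_m\text{ if }e(m),\text{ and }[\![s_2]\!]\delta_m\text{ otherwise},\\
[\![\mathbf{while}\ e\ \mathbf{do}\ s]\!]\delta_m&=\lim_n\,[\![(\mathbf{if}\ e\ \mathbf{then}\ s)^n;\ \mathbf{if}\ e\ \mathbf{then}\ \mathbf{abort}]\!]\delta_m.
\end{aligned}
$$

A call denotes its unfolding. A statement $s$ is *lossless* if $[\![s]\!]$ preserves weight. The set $\mathrm{mod}(s)$ consists of the variables written by $s$ once all calls are unfolded. We write $\pi_X\mu$ for the marginal of $\mu$ on the variables outside $X$.

**Lemma 1.**

(a) *The map $[\![s]\!]$ is additive and does not increase weight, and*
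$$[\![\mathbf{if}\ e\ \mathbf{then}\ s_1\ \mathbf{else}\ s_2]\!]\mu=[\![s_1]\!](\mu_{|e})+[\![s_2]\!](\mu_{|\neg e}).$$

(b) *Let $\mu_n=[\![\mathbf{if}\ e\ \mathbf{then}\ s]\!]^n\mu$ and $\nu_n=(\mu_n)_{|\neg e}$. Then $\nu_n=[\![\mathbf{if}\ e\ \mathbf{then}\ \mathbf{abort}]\!]\mu_n$ and $\nu_n\uparrow[\![\mathbf{while}\ e\ \mathbf{do}\ s]\!]\mu$.*

(c) *If $\mathrm{mod}(s)\subseteq X$, then $\pi_X([\![s]\!]\mu)=\pi_X\mu^\circ$ for some $\mu^\circ\le\mu$. If $s$ is lossless, one can take $\mu^\circ=\mu$.*

*Proof.* Part (a) is read off the sum defining $[\![s]\!]\mu$.

For (b), part (a) gives the formula for $\nu_n$ and the inequality $\mu_{n+1}\ge\nu_n$. Restricting to $\neg e$ gives $\nu_{n+1}\ge\nu_n$. The limit is as claimed by definition when $\mu=\delta_m$, and by monotone convergence in general.

For (c), every state in the support of $[\![s]\!]\delta_m$ agrees with $m$ outside $X$. This holds for atomic statements and is preserved by each semantic clause. So take $\mu^\circ(m)=\mu(m)\,\bigl|[\![s]\!]\delta_m\bigr|$. ∎

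**Assertions.** An assertion is a set of sub-distributions over states. Conjunction is intersection, and implication is inclusion. Define

$$
\begin{aligned}
\square\phi&=\{\mu:\phi\text{ holds on the support of }\mu\},\\
\eta_1\oplus\eta_2&=\{\mu:\mu=\mu_1+\mu_2\text{ for some }\mu_1\in\eta_1,\ \mu_2\in\eta_2\},\\
\eta/\rho&=\{\mu:\mu+\rho\in\eta\}.
\end{aligned}
$$

In particular, $\square\bot=\{\mathbf 0\}$ and $\eta/\mathbf 0=\eta$. The last construction is needed only for adversaries.

## 4 Proof System

**Closedness Conditions.** A family $(\eta_n)_{n\in\mathbb N\cup\{\infty\}}$ is *$t$-closed* if $\eta_\infty$ contains the limit of every convergent sequence with $\mu_n\in\eta_n$ for all $n\in\mathbb N$. It is *$u$-closed* if this holds for increasing sequences. A single assertion is treated as a constant family. An assertion $\eta$ is *downward closed* if $\mu'\le\mu\in\eta$ implies $\mu'\in\eta$.

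**Judgments and Proof Rules.** A judgment $\{\eta\}\,s\,\{\eta'\}$ is *valid in $I$* if $[\![s]\!]\mu\in\eta'$ for all $\mu\in\eta$. It is *valid* if it is valid in every $I$.

For a loop $w=\mathbf{while}\ e\ \mathbf{do}\ s$, abbreviate
$$\mathit{step}=\mathbf{if}\ e\ \mathbf{then}\ s,\qquad\mathit{stop}=\mathbf{if}\ e\ \mathbf{then}\ \mathbf{abort}.$$

The following ten rules of [2] form the *core*. The index set $T$ in [Exists] is arbitrary and may be empty.

$$
\frac{\eta_0\subseteq\eta_1\quad\{\eta_1\}\,s\,\{\eta_2\}\quad\eta_2\subseteq\eta_3}{\{\eta_0\}\,s\,\{\eta_3\}}\ \text{[Conseq]}
\qquad
\frac{\forall i\in T.\ \{\eta_i\}\,s\,\{\eta'\}}{\{\bigcup_{i\in T}\eta_i\}\,s\,\{\eta'\}}\ \text{[Exists]}
$$

$$
\{\eta\}\,\mathbf{skip}\,\{\eta\}\ \ \text{[Skip]}
\qquad
\{\eta\}\,\mathbf{abort}\,\{\square\bot\}\ \ \text{[Abort]}
$$

$$
\{[\![x\leftarrow e]\!]^{-1}\eta\}\ x\leftarrow e\ \{\eta\}\ \ \text{[Assgn]}
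\qquad
\{[\![x\xleftarrow{\$}g]\!]^{-1}\eta\}\ x\xleftarrow{\$}g\ \{\eta\}\ \ \text{[Sample]}
$$

$$
\frac{\{\eta_0\}\,s_1\,\{\eta_1\}\quad\{\eta_1\}\,s_2\,\{\eta_2\}}{\{\eta_0\}\,s_1;s_2\,\{\eta_2\}}\ \text{[Seq]}
\qquad
\frac{\{\eta\}\ f_{\rm arg}\leftarrow e;f_{\rm body}\ \{[\![x\leftarrow f_{\rm res}]\!]^{-1}\eta'\}}{\{\eta\}\ x\leftarrow f(e)\ \{\eta'\}}\ \text{[Call]}
$$

$$
\frac{\{\eta_1\wedge\square e\}\,s_1\,\{\eta_1'\}\qquad\{\eta_2\wedge\square\neg e\}\,s_2\,\{\eta_2'\}}{\{(\eta_1\wedge\square e)\oplus(\eta_2\wedge\square\neg e)\}\ \mathbf{if}\ e\ \mathbf{then}\ s_1\ \mathbf{else}\ s_2\ \{\eta_1'\oplus\eta_2'\}}\ \text{[Cond]}
$$

$$
\frac{(\eta_n')\ u\text{-closed}\qquad\forall n.\ \{\eta_n\}\,\mathit{step}\,\{\eta_{n+1}\}\qquad\forall n.\ \{\eta_n\}\,\mathit{stop}\,\{\eta_n'\}}{\{\eta_0\}\,w\,\{\eta_\infty'\wedge\square\neg e\}}\ \text{[While]}
$$

There are six auxiliary rules. Two are structural:

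$$
\frac{\{\eta_1\}\,s\,\{\eta_1'\}\quad\{\eta_2\}\,s\,\{\eta_2'\}}{\{\eta_1\oplus\eta_2\}\,s\,\{\eta_1'\oplus\eta_2'\}}\ \text{[Split]}
\qquad
\frac{\eta\text{ separated from }\mathrm{mod}(s)\quad s\text{ lossless}}{\{\eta\}\,s\,\{\eta\}}\ \text{[Frame]}
$$

Here $\eta$ is *separated from $X$* if membership of $\mu$ in $\eta$ depends only on $\pi_X\mu$.

Three more concern loops. Each has the premises $\{\eta_n\}\,\mathit{step}\,\{\eta_{n+1}\}$ for all $n$, and concludes $\{\eta_0\}\,w\,\{\theta\wedge\square\neg e\}$.

| Rule | Side condition | $\theta$ |
|---|---|---|
| [While-CT] | $[\![\mathit{step}]\!]^k\mu=[\![w]\!]\mu$ for all $\mu\in\eta_0$ | $\eta_k$ |
| [While-AST] | $(\eta_n)$ is $t$-closed, and $[\![w]\!]\mu$ has weight $1$ for all $\mu\in\eta_0$ | $\eta_\infty$ |
| [While-D], repaired | $(\eta_n)$ is $u$-closed, and $\eta_n$ is downward closed for all $n\in\mathbb N$ | $\eta_\infty$ |

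The last is the repaired adversary rule, in which $\rho$ ranges over sub-distributions:

$$
\frac{\begin{array}{c}\eta\text{ is }u\text{-closed, downward closed, and separated from }\{x\}\cup X_a\\ \forall\rho,\ f\in a_{\rm ocl},\ y\in X_a,\ e'.\quad\{\eta/\rho\}\ y\leftarrow f(e')\ \{\eta/\rho\}\end{array}}{\{\eta\}\ x\leftarrow a(e)\ \{\eta\}}\ \text{[Adv]}
$$

Think of $\rho$ as the mass on which the adversary does not make the call. For example, the second premise holds for an invariant $\mathbb E[\varphi]\le c$ with $\varphi\ge0$ whenever no oracle call increases $\varphi$ in expectation.

We write $\vdash J$ if $J$ is derivable with [Call] restricted to internal procedures, as in [2], and with side conditions that hold in every interpretation. We write $\vdash_I J$ if side conditions are read in $I$ and [Call] may also unfold adversaries according to $I$. Thus $\vdash J$ implies $\vdash_I J$ for every $I$.

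**Soundness and Relative Completeness.**

**Theorem 1 (Soundness).** *If $\vdash_I J$, then $J$ is valid in $I$. Hence every judgment with $\vdash J$ is valid.*

The proof, in Appendix A, checks the rules against Lemma 1. For completeness we need one fact about the shape of the rules. Recall that an assertion is *sharp* if it has at most one element.

**Lemma 2.** *For every statement $s$ and every sharp $\eta$, there is a sharp $\theta$ such that $\vdash_I\{\eta\}\,s\,\{\theta\}$ by the core rules.*

*Proof.* We show that the statements with this property are closed under all program constructs. We use [Conseq] silently.

- *Atomic statements.* For **skip** take $\eta$, and for **abort** take $\square\bot$. For an assignment or sampling with denotation $F$, take $F(\eta)$, since $\eta\subseteq F^{-1}(F(\eta))$.
- *Sequences.* Use the property twice and apply [Seq].
- *Calls.* Take a sharp post-condition for $f_{\rm arg}\leftarrow e;f_{\rm body}$, and apply [Call] with its image under $[\![x\leftarrow f_{\rm res}]\!]$.
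- *Conditionals.* The sets $\eta_1=\{\mu_{|e}:\mu\in\eta\}\subseteq\square e$ and $\eta_2=\{\mu_{|\neg e}:\mu\in\eta\}\subseteq\square\neg e$ are sharp, and $\eta\subseteq\eta_1\oplus\eta_2$. The branches give sharp post-conditions $\theta_1,\theta_2$. Then [Cond] gives $\theta_1\oplus\theta_2$, which is sharp.
- *Loops.* If the body has the property, so do $\mathit{step}$ and $\mathit{stop}$, by the preceding cases. Starting from $\eta_0=\eta$, choose sharp $\eta_{n+1}$ and $\eta_n'$ such that $\{\eta_n\}\,\mathit{step}\,\{\eta_{n+1}\}$ and $\{\eta_n\}\,\mathit{stop}\,\{\eta_n'\}$ are derivable. Let $\eta_\infty'$ be the set of limits of increasing sequences in $\prod_n\eta_n'$. The family $(\eta_n')$ is $u$-closed by construction. The product has at most one element, so $\eta_\infty'$ is sharp. Apply [While]. ∎

**Theorem 2 (Relative completeness).** *If $J$ is valid in $I$, then $\vdash_I J$ by the core rules. In particular, every valid judgment $J$ about an adversary-free statement satisfies $\vdash J$.*

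*Proof.* Let $J$ be $\{\eta\}\,s\,\{\eta'\}$, and let $\mu\in\eta$. Lemma 2 derives a sharp post-condition $\theta$ from the singleton $\{\mu\}$. By Theorem 1, $[\![s]\!]\mu\in\theta$. Hence
$$\theta=\{[\![s]\!]\mu\}\subseteq\eta'.$$
Apply [Conseq], and then [Exists] over all $\mu\in\eta$.

If $s$ is adversary-free, this derivation unfolds no adversary and has no side condition involving $I$. ∎

For the whole language, a judgment is therefore valid exactly when it is derivable under every interpretation.

## 5 Case Studies: Limits of the Printed Theorem

The following examples explain the three changes listed in §1. The proofs of Theorems 1 and 2 do not depend on them.

**Oscillating Loops.** The printed [While-D] asks that $(\eta_n)$ be *$d$-closed*. This is defined to mean that the family is $t$-closed and that $\eta_\infty$ is downward closed. Consider
$$\mathbf{while}\ \mathit{true}\ \mathbf{do}\ b\leftarrow\neg b.$$
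Let $m_n$ be the state after $n$ iterations from some $m_0$. Put $\eta_n=\{\delta_{m_n}\}$ and $\eta_\infty=\emptyset$.

The sequence $\delta_{m_n}$ does not converge, so the family is vacuously $d$-closed. The premises are valid, hence derivable by Theorem 2. The printed rule then derives an empty post-condition from a nonempty pre-condition, so it is unsound.

**Adaptive Adversaries.** For a single $d$-closed invariant, the printed [Adv] requires our oracle premise only for $\rho=\mathbf 0$. Let the only oracle $f$ store a fresh fair bit in a global variable $c$ and return it. Take $x\ne c$, and let $\eta$ be $\Pr[c]\le\frac12$.

This assertion is downward closed, $t$-closed by Fatou's lemma, and separated from $\{x\}\cup X_a$. It holds after every oracle call, so the printed rule concludes that every adversary preserves it. But the adversary
$$y\leftarrow f();\ \mathbf{if}\ \neg y\ \mathbf{then}\ y\leftarrow f(),$$
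started in a state with $c$ false, ends with $\Pr[c]=\frac34$.

The printed rule also allows a $d$-closed family, with oracle calls leading from $\eta_n$ to $\eta_{n+1}$ and with post-condition $\eta_\infty$. This fails for a further reason. If $a$ has no oracles, one may take $\eta_0$ to be everything and all other members to be empty. We therefore keep a single invariant, as do the explanation and the soundness proof in [2].

**Repeated Adversaries.** Validity uses the same adversary at all call sites. A rule about one call cannot express this.

**Proposition 1.** *Replace [Adv] by any validity-preserving rules whose conclusions concern a single adversary call. Then some valid judgment $J$ does not satisfy $\vdash J$.*

*Proof.* Let $a$ have no oracles and return a local Boolean variable. Let $b,x$ be distinct global Booleans, and put
$$s=\mathbf{if}\ b\ \mathbf{then}\ x\leftarrow a()\ \mathbf{else}\ x\leftarrow a().$$
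Let $\mu$ be uniform on two states that differ only in $b$. Since $a$ cannot access $b$, the judgment for $s$ with pre-condition $\{\mu\}$ and post-condition $\Pr[b\wedge x]=\Pr[\neg b\wedge x]$ is valid.

Let $a$ return true under $I_1$ and false under $I_0$, and define
$$G\sigma=[\![x\leftarrow a()]\!]_{I_1}(\sigma_{|b})+[\![x\leftarrow a()]\!]_{I_0}(\sigma_{|\neg b}).$$
We claim that $\vdash\{\eta\}\,s\,\{\eta'\}$ implies $G(\eta)\subseteq\eta'$, by induction on the derivation.

The rules [Conseq] and [Exists] preserve the claim, and so does [Split], because $G$ is additive. For [Cond], the premises are valid, since all rules preserve validity. Use the first premise under $I_1$ and the second under $I_0$. The rule [Frame] does not apply, since $a$ may abort. No other rule has a conclusion about $s$.

Under $G\mu$, the two probabilities are $\frac12$ and $0$. So the valid judgment above is not derivable. ∎

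## 6 Related Work

**Assertion-Based Techniques.** The closest work is Ellora itself [2]. The language, the rules apart from our two repairs, and the reduction to singleton pre-conditions through [Exists] all come from there. Its completeness lemma derives the specific post-condition $\{[\![s]\!]\mu\}$, matching the rules to the semantics in each case. Lemma 2 drops that obligation. Our soundness proof is the usual rule induction, as in [2], with Lemma 1 replacing the separate results on limits, linearity and framing.

Later logics with semantic assertions also build their completeness proofs from the semantics of subprograms. For Outcome Logic, Zilberstein derives the strongest post-condition and then applies consequence [7, Lemma 4.6 and Theorem 4.7], in the tradition of Cook [4]. Hyper Hoare Logic [5] has a related theorem for assertions on sets of states. Sun et al. [6] study completeness for a syntactic probabilistic assertion language. That setting raises a question of expressibility which does not arise here.

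**Other Approaches.** Behind Theorem 2 is the folklore principle that a total relation contained in a function equals that function. It is often used to compare two semantics of a deterministic language. We do not know of an earlier use for this completeness theorem.

The quantification over $\rho$ in [Adv] adapts the separation-logic device of building all frames into a specification, as in Birkedal and Yang [3]. Induction on an adversary's code is standard. Aguirre et al. [1] prove adversary rules for higher-order probabilistic programs using logical relations.

## 7 Conclusion and Perspectives

Ellora's core rules are complete because they are sound and preserve sharpness. The argument uses little about probability, and may apply to other logics in which programs act as functions on the objects that assertions describe. Proposition 1 leaves open how to obtain a complete logic that keeps adversaries opaque. Such a logic would need some way to relate different calls to the same adversary.

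Our proofs are not mechanized. The counterexamples concern the printed rules of [2]. We have not examined its Coq development, which is described there as excluding adversary calls.

## Appendix A. Soundness

*Proof of Theorem 1.* Fix $I$. We show that each rule preserves validity in $I$.

**Structural and Basic Rules.** The rules [Conseq], [Exists], [Skip], [Abort], [Assgn], [Sample], [Seq] and [Call] restate the definitions. Lemma 1(a) gives [Split] and [Cond]. Lemma 1(c) gives [Frame].

**Loops.** Let $\mu\in\eta_0$, and take $\mu_n$ and $\nu_n\uparrow\nu=[\![w]\!]\mu$ from Lemma 1(b). Each $\nu_n$ vanishes where $e$ holds, so $\nu\in\square\neg e$. The premises shared by all four rules give $\mu_n\in\eta_n$ for every $n$.

- [While]: the premises on $\mathit{stop}$ give $\nu_n\in\eta_n'$, so $\nu\in\eta_\infty'$.
- [While-D]: $\nu_n\le\mu_n$ gives $\nu_n\in\eta_n$, so $\nu\in\eta_\infty$.
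- [While-CT]: $\nu=\mu_k\in\eta_k$.
- [While-AST]: $\mu_n-\nu_n$ is nonnegative with weight at most $1-|\nu_n|\to0$. So $\mu_n\to\nu$, and $\nu\in\eta_\infty$.

**Adversaries.** Put $X=\{x\}\cup X_a$. Call a statement $t$ *safe* if it preserves every $\eta/\rho$, that is, if
$$\mu+\rho\in\eta\implies[\![t]\!]\mu+\rho\in\eta\qquad\text{for all }\mu,\rho.$$
The unfolding of $x\leftarrow a(e)$ is built by sequencing, conditionals and loops from oracle calls and from atomic statements that write only to $X$. We show by induction that all such statements are safe.

- Oracle calls are safe by the premise.
- For an atomic $t$, Lemma 1(c) gives $\pi_X([\![t]\!]\mu+\rho)=\pi_X(\mu^\circ+\rho)$ with $\mu^\circ\le\mu$. Downward closure puts $\mu^\circ+\rho$ in $\eta$, and separation then puts $[\![t]\!]\mu+\rho$ in $\eta$.
- A sequence of safe statements is safe.
- For a conditional with guard $b$ and safe branches $t_1,t_2$, start from $\mu_{|b}+\mu_{|\neg b}+\rho\in\eta$. Apply $t_1$ to the first summand and then $t_2$ to the second, each time holding the other two fixed. This gives $[\![t_1]\!](\mu_{|b})+[\![t_2]\!](\mu_{|\neg b})+\rho\in\eta$, as Lemma 1(a) requires.
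- For a loop with a safe body, $\mathit{step}$ is safe by the previous case. Each $\eta/\rho$ inherits downward closure and $u$-closedness from $\eta$. So the loop preserves $\eta/\rho$, by the soundness of [While-D].

Taking $\rho=\mathbf 0$ gives the conclusion of [Adv]. ∎
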